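\documentclass[11pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\nab}{\overline{\nabla}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cS}{{\mathcal S}}

\begin{document}

\title[Minimal Surfaces in Nonpositive Curvature]
{Area Density and Isoperimetric Inequalities for Minimal Surfaces
in Nonpositive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact minimal surface of area $A$ and boundary length $L$ in a
Cartan--Hadamard manifold is conjectured to satisfy $4\pi A\le L^2$.
We study this problem with no restriction on the ambient dimension,
the genus, or the number of boundary curves. We show that every
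orientable minimal surface satisfies
$4\pi A+\kappa^2A^2\le\frac{16}{15}L^2$ when the ambient sectional
curvatures are at most $-\kappa^2\le0$, and we prove a corresponding
Sobolev inequality. We then obtain the conjectured inequality itself in
two cases: when one boundary curve carries at least $24/25$ of the
length ($49/50$ if the surface is not orientable), and when the surface
is orientable and $\kappa^2A\ge4\pi/15$. The general conjecture is not
settled here.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

One of the oldest questions about minimal surfaces is whether they obey
the isoperimetric inequality of the plane,
\begin{equation}\label{conj}
4\pi A\le L^2 .
\end{equation}
Carleman \cite{Ca} answered it for minimal discs in 1921. The difficulty
in general comes from the boundary, which may consist of many curves
lying far apart compared with their lengths. In Euclidean space this
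difficulty has now been overcome, by Brendle \cite{B} in codimension at
most two and by Li, Wu and Zhou \cite{LWZ} in every codimension. In this
paper the ambient space will be a {\em Cartan--Hadamard manifold} $M^n$,
that is, a complete, simply connected manifold of nonpositive sectional
curvature. Inequality \eqref{conj} is expected to hold there as well; see
\cite{C2} for a survey of these problems.

Choe \cite{C1} proved \eqref{conj} in $M^n$ for radially connected
boundaries, and in particular for one or two boundary curves, following
his work with Gulliver in hyperbolic space \cite{CG1}. The inequality is
also known for surfaces of least area (see \cite{Sch}), but a minimal
surface need not minimize area. For an arbitrary minimal surface, Hoffman
and Spruck \cite{HS} proved an inequality with a smaller constant. The
best general bound in the literature, as far as we know, is
$2\pi A\le L^2$. It comes from an argument of L.~Simon (see
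\cite[\S4]{T}) which uses only radial vector fields, and which therefore
carries over to $M^n$. The Euclidean improvements of Simon's constant in
\cite{St} and \cite{LWZ} rely on parallel vector fields.

We write $\vec H$ for the trace of the second fundamental form of an
immersed surface $\Sigma$. For a smooth function $f\ge0$ with compact
support in the interior of $\Sigma$, put
\[
\cL(f):=\int_\Sigma\sqrt{|\nabla f|^2+f^2|\vec H|^2}\;dA .
\]
Our main estimate is the following (see Corollary \ref{iso} and Theorem
\ref{neg} below).

\medskip
\noindent{\bf Isoperimetric Estimate:} {\it Let $\Sigma$ be an orientable
surface immersed in a Cartan--Hadamard manifold with sectional curvatures
$K_M\le-\kappa^2\le0$. Then
\[
4\pi\int_\Sigma f^2\,dA+\kappa^2\Big(\int_\Sigma f\,dA\Big)^2
\le\frac{16}{15}\,\cL(f)^2 .
\]
In particular, if $\Sigma$ is compact and minimal, then
$4\pi A+\kappa^2A^2\le\frac{16}{15}L^2$.}
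\medskip

Thus Simon's constant $2\pi$ is replaced by $15\pi/4$. Totally geodesic
discs in space forms show that $16/15$ cannot be replaced by a number
less than $1$. We have not been able to replace it by $1$.

For $\kappa=0$, the estimate comes from a lower and an upper bound for
the sum of two double integrals: a {\em density integral} $\cI(f)$ and a
{\em secant integral} $\cS(f)$, defined in \eqref{Idef} and \eqref{Sdef}.

\medskip
\noindent{\bf Theorems \ref{density} and \ref{secant}} (and
{\bf Corollary \ref{lower}}){\bf :}\quad
$\displaystyle 4\pi\int_\Sigma f^2\,dA\le\cI(f)+\cS(f)$.

\medskip
\noindent{\bf Theorem \ref{upper}:}\quad
$\displaystyle \cI(f)+\cS(f)\le\frac{16}{15}\,\cL(f)^2$.
\medskip

The plan of adding these two integrals, and of estimating the sum by a
vector field and a one-form together, is due to Li, Wu and Zhou
\cite{LWZ}. They prove the lower bound in ${\bf R}^n$ by averaging over
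linear projections, and the upper bound by means of constant vectors.
Neither device is available in $M^n$. For the lower bound we use instead
the Jacobian of the map which records the direction from one point of
$\Sigma$ to the others. For the upper bound we use a radial vector field
with an angular weight. The weight produces an error wherever $\Sigma$ is
tilted away from the radial direction, and the main point of the paper is
that an exact two-form can absorb this error.

With a hypothesis on the distribution of length among the boundary
curves, we reach the conjectured constant.

\medskip
\noindent{\bf Theorem \ref{dominant}:} {\it Let $\Sigma$ be a compact
minimal surface in a Cartan--Hadamard manifold, with any number of
boundary curves. Suppose that one of them has length at least
$\frac{49}{50}L$, or that $\Sigma$ is orientable and one of them has
length at least $\frac{24}{25}L$. Then $4\pi A\le L^2$.}
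\medskip

Nothing is assumed here about the positions of the other curves. In
{\bf Section \ref{negsec}} we treat a negative upper bound on the
curvature, and deduce \eqref{conj} for all orientable minimal surfaces
with $\kappa^2A\ge4\pi/15$.

\section{Density and the First Variation of Area}\label{denssec}

Let $M^n$ be a Cartan--Hadamard manifold, with connection $\nab$. For
$p\in M$ write $\rho_p=\dist(p,\cdot)$, and for $x\ne p$ let
$\theta_p(x)\in T_pM$ be the initial unit vector of the geodesic from $p$
to $x$. The Hessian and Rauch comparison theorems give
\begin{equation}\label{comp}
\nab^2\rho_p\ge\frac1{\rho_p}
\big(\langle\cdot,\cdot\rangle-d\rho_p\otimes d\rho_p\big),
\qquad \|d\theta_p\|\le\frac1{\rho_p},
\end{equation}
where $\|\cdot\|$ is the operator norm. Note also that
$d\theta_p(\nab\rho_p)=0$. For $x\in\Sigma$, we let $t_p(x)\in[0,1]$
denote the length of the component of $\nab\rho_p(x)$ normal to $\Sigma$.
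Taking the trace of \eqref{comp} over $T_x\Sigma$, we find
\begin{equation}\label{trace}
\dv_\Sigma\nab\rho_p\ge\frac{1+t_p^2}{\rho_p}.
\end{equation}

In Sections \ref{denssec}--\ref{anglesec} we assume that $\Sigma$ is the
interior of a compact, smoothly {\em embedded} surface; immersions are
treated in Section \ref{isosec}. Then $t_p\le C\rho_p$ for $p\in\Sigma$,
and $\int_\Sigma\rho_p^{-1}dA$ is bounded uniformly in $p\in\Sigma$.
These bounds justify all our uses of Fubini's theorem.

Fix a smooth function $f\ge0$ of compact support in $\Sigma$. Define a
measure $\mu$, of total mass $\cL(f)$, and a unit vector field $\nu$ by
\[
d\mu=\sqrt{|\nabla f|^2+f^2|\vec H|^2}\;dA,\qquad
\nu\,d\mu=-(\nabla f+f\vec H)\,dA .
\]
The first variation formula becomes
\begin{equation}\label{firstvar}
\int_\Sigma f\,\dv_\Sigma X\,dA=\int\langle X,\nu\rangle\,d\mu
\end{equation}
for any Lipschitz field $X$ of tangent vectors to $M$ along $\Sigma$. The
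reader may think of $f$ as the characteristic function of a domain in a
minimal surface, so that $\mu$ is arc length on the boundary and $\nu$ is
the outward conormal. We define the {\em density integral} by
\begin{equation}\label{Idef}
\cI(f):=\int\!\!\int_\Sigma
\frac{-\langle\nu(p),\theta_p(x)\rangle}{\rho_p(x)}\,f(x)\,dA(x)\,d\mu(p).
\end{equation}

The next theorem is a weighted form of the known estimate by which the
density of a minimal surface is compared with that of the cone over its
boundary; see \cite{EWW}, \cite{CG2} and \cite{GY}. We shall need to keep
the interior term.

\begin{thm}\label{density}
For every $x\in\Sigma$,
\[
2\pi f(x)+2\int_\Sigma\frac{t_x^2}{\rho_x^2}\,f\,dA\le
\int\frac{-\langle\nu(p),\theta_p(x)\rangle}{\rho_p(x)}\,d\mu(p).
\]
\end{thm}

\begin{proof}
Let $X=\nab\log\rho_x$. By \eqref{trace},
\[
\dv_\Sigma X\ge\frac{1+t_x^2}{\rho_x^2}-\frac{1-t_x^2}{\rho_x^2}
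=\frac{2t_x^2}{\rho_x^2}.
\]
Apply the divergence theorem to $fX$ on
$\Sigma\setminus B_\varepsilon(x)$. As $\varepsilon\to0$, the integral
over $\Sigma\cap\partial B_\varepsilon(x)$ tends to $-2\pi f(x)$. The
remaining term tends to $\int\langle X,\nu\rangle\,d\mu$, and
$X(p)=-\theta_p(x)/\rho_p(x)$.
\end{proof}

\section{A Secant Formula for Oriented Surfaces}\label{secsec}

In this section and the next, $\Sigma$ is oriented. Let $J$ be the
rotation of $T\Sigma$ through $+\pi/2$, and define $\tau$ by
$\tau\,d\mu=-J\nabla f\,dA$. This field plays the role of the tangent
vector to the boundary. By Stokes' theorem,
\begin{equation}\label{stokes}
\int_\Sigma f\,d\eta=-\int_\Sigma df\wedge\eta=\int\eta(\tau)\,d\mu
\end{equation}
for any Lipschitz one-form $\eta$. We have $|\nu|=1$, $|\tau|\le1$ and
$\nu\perp\tau$ almost everywhere with respect to $\mu$. Hence
\begin{equation}\label{bessel}
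\langle\nu,e\rangle^2+\langle\tau,e\rangle^2\le1
\qquad\mbox{for every unit vector }e .
\end{equation}
Formulas \eqref{firstvar} and \eqref{stokes} remain true if $X$ and
$\eta$ are bounded, and are locally Lipschitz away from one point $p$
with derivatives $O(1/\rho_p)$. Indeed, the integral over a small circle
about $p$ then tends to zero.

We define the {\em secant integral} by
\begin{equation}\label{Sdef}
\cS(f):=\int\!\!\int u_p(q)\;d\rho_p\big(\tau(q)\big)\,d\mu(q)\,d\mu(p),
\qquad u_p:=\langle\tau(p),\theta_p(\cdot)\rangle .
\end{equation}
For a closed curve in ${\bf R}^n$, this is the integral studied by
Banchoff and Pohl \cite{BP}. Related integrals over pairs of points have
been used in curved spaces by Howard \cite{H} and by Chen, Ghomi and Wang
\cite{CGW}.

\begin{thm}\label{secant}
With the notation above,
\[
2\pi\int_\Sigma f^2\,dA\le\cS(f)+
2\int_\Sigma\!\int_\Sigma\frac{t_x(y)^2}{\rho_x(y)^2}\,
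f(x)f(y)\,dA(y)\,dA(x).
\]
\end{thm}

\begin{proof}
Fix $x\in\Sigma$ and an oriented orthonormal basis $e_1,e_2$ of
$T_x\Sigma$. Define $\xi:\Sigma\setminus\{x\}\to{\bf R}^2$ by
$\xi_i(y)=\langle\theta_x(y),e_i\rangle$, and put
\[
\alpha_x:=\tfrac12(\xi_1\,d\xi_2-\xi_2\,d\xi_1),\qquad
d\alpha_x=d\xi_1\wedge d\xi_2=:j(x,\cdot)\,dA .
\]

First we estimate the Jacobian $j$. The differential of $\xi$ at $y$ is
the composition of three linear maps. The first is the orthogonal
projection of $T_y\Sigma$ to $(\nab\rho_x)^\perp$, which has singular
values $1$ and $t_x(y)$. The second is $d\theta_x$, which takes values in
$\theta_x(y)^\perp$ and has norm at most $1/\rho_x(y)$. The third is the
orthogonal projection of $\theta_x(y)^\perp$ to $T_x\Sigma$, whose
adjoint has singular values $1$ and $t_y(x)$. Therefore
\begin{equation}\label{jac}
|j(x,y)|\le\frac{t_x(y)\,t_y(x)}{\rho_x(y)^2}
\le\frac{t_x(y)^2+t_y(x)^2}{2\rho_x(y)^2}.
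\end{equation}

Next we apply Stokes' theorem in the variable $y$. In normal coordinates
at $x$, the surface is locally a graph $(z,w(z))$ over $T_x\Sigma$ with
$w=O(|z|^2)$, and $\xi=z/\sqrt{|z|^2+|w|^2}$. Thus
$\alpha_x=\frac12|\xi|^2\,d\arg z$, and the integral of $f\alpha_x$
around $|z|=\varepsilon$ tends to $\pi f(x)$. Removing the disc
$|z|<\varepsilon$ and letting $\varepsilon\to0$, we obtain
\begin{equation}\label{once}
\pi f(x)+\int_\Sigma j(x,y)f(y)\,dA(y)
=\int\alpha_x\big(\tau(p)\big)\,d\mu(p).
\end{equation}

Finally we apply Stokes' theorem in the variable $x$. By the first
variation of arc length, $\xi_i(p)=-d\rho_p(e_i)$, while $-u_p(x)$ is the
derivative of $\dist(p,x)$ in the direction $\tau(p)$. Since the mixed
derivatives of the distance commute, $d\xi_i(\tau(p))=du_p(e_i)$. It
follows that
\[
2\alpha_x\big(\tau(p)\big)=(du_p\wedge d\rho_p)(e_1,e_2).
\]
Multiply \eqref{once} by $2f(x)$ and integrate over $x$. For each $p$ we
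may use \eqref{stokes} with $\eta=u_p\,d\rho_p$, and we find
\[
2\pi\int_\Sigma f^2\,dA
+2\int_\Sigma\!\int_\Sigma j(x,y)f(x)f(y)\,dA(y)\,dA(x)=\cS(f).
\]
The theorem now follows from \eqref{jac} and the symmetry between $x$ and
$y$.
\end{proof}

\begin{cor}\label{lower}
$\displaystyle 4\pi\int_\Sigma f^2\,dA\le\cI(f)+\cS(f)$.
\end{cor}

\begin{proof}
Multiply the inequality of Theorem \ref{density} by $f(x)$, integrate,
and add the inequality of Theorem \ref{secant}. The integrals involving
$t_x^2$ cancel.
\end{proof}

\section{Radial Fields with Angular Weights}\label{anglesec}

To bound $\cI(f)$ from above, we look for a vector field whose divergence
dominates the integrand of \eqref{Idef} on every two-plane.

\subsection{The weights}

For $|\beta|\le\pi/2$, put
\[
g(\beta)=\frac{5+8\cos\beta}{13},\qquad
F(\beta)=\frac{5(\beta-\sin\beta)}{13},\qquad
h=F'=g-\cos\beta\ge0 .
\]

\begin{lem}\label{weights}
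These functions satisfy
\begin{align}
(g')^2&\le h^2+2gh,\label{w1}\\
g^2+(\sin\beta-F)^2&\le(16/15)^2.\label{w2}
\end{align}
\end{lem}

\begin{proof}
Both inequalities are even in $\beta$, so let $0\le\beta\le\pi/2$ and
write $c=\cos\beta$. For \eqref{w1}, we compute
\[
169\big(h^2+2gh-(g')^2\big)=(1-c)\big(75+55c-64(1+c)\big)
=(1-c)(11-9c)\ge0 .
\]
The left-hand side of \eqref{w2} is $P/169$, where
\begin{align*}
P&=(5+8c)^2+(18\sin\beta-5\beta)^2,\\
\frac{dP}{dc}&=16(5+8c)-2\Big(18-\frac{5\beta}{\sin\beta}\Big)(18c-5).
\end{align*}
The factor $18-5\beta/\sin\beta$ is an increasing function of $c$, and is
at least $18-5\pi/2>10$. Hence $dP/dc>0$ for $c\le5/18$, while
$d^2P/dc^2\le128-360<0$ for $c\ge5/18$. So the maximum of $P$ is attained
in $[5/18,1]$, where $P$ lies below each of its tangent lines. At
$\beta=5\pi/18$ we have
\[
c=0.6427\ldots,\qquad P=191.70\ldots,\qquad dP/dc=0.59\ldots
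\]
Thus $P\le191.71+(0.6)(0.36)<192$ everywhere, and
$192/169<256/225$.
\end{proof}

\subsection{The divergence estimate}

Fix a point $p$ at which $\nu$ and $\tau$ are defined. On
$M\setminus\{p\}$, write $\rho=\rho_p$ and $\beta=\arcsin u_p$. Since
$|\tau(p)|\le1$, the function $\arcsin\langle\tau(p),\cdot\rangle$ is
$1$-Lipschitz on the unit sphere of $T_pM$. Hence $\beta$ is locally
Lipschitz, and by \eqref{comp},
\begin{equation}\label{dbeta}
|d\beta|\le1/\rho,\qquad d\beta(\nab\rho)=0 .
\end{equation}
Moreover $\beta$ is smooth away from at most one geodesic, which meets
$\Sigma$ in a set of area zero. Define
\[
X=g(\beta)\,\nab\rho,\qquad \eta=F(\beta)\,d\rho,
\]
and write $d\eta=({*}d\eta)\,dA$ along $\Sigma$.

\begin{prop}\label{pointwise}
Almost everywhere on $\Sigma$,
\[
\dv_\Sigma X-{*}d\eta\ \ge\ \frac{\cos\beta}{\rho}\ \ge\
\frac{-\langle\nu(p),\theta_p\rangle}{\rho}.
\]
\end{prop}

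\begin{proof}
The second inequality is \eqref{bessel}. For the first, write $t=t_p(x)$
and $s=\sqrt{1-t^2}$. Choose an orthonormal basis $e_1,e_2$ of
$T_x\Sigma$ such that the tangential part of $\nab\rho$ is $se_1$. If
$t>0$, then
\[
e_1=s\,\nab\rho+t\,e_0,
\]
where $\nab\rho$, $e_0$ and $e_2$ are orthonormal. Put
$b_1=\rho\,|d\beta(e_0)|$, or $b_1=0$ if $t=0$, and put
$b_2=\rho\,|d\beta(e_2)|$. By \eqref{dbeta}, we have $b_1^2+b_2^2\le1$
and $\rho\,|d\beta(e_1)|=tb_1$.

Since $g>0$, inequality \eqref{trace} gives
\[
\rho\,\dv_\Sigma X=\rho\,g\,\dv_\Sigma\nab\rho+\rho\,g's\,d\beta(e_1)
\ge g(1+t^2)-|g'|\,s\,t\,b_1 .
\]
Also $d\eta=h\,d\beta\wedge d\rho$ and $d\rho(e_2)=0$, so that
$\rho\,|{*}d\eta|=h\,s\,b_2$. By the Cauchy--Schwarz inequality,
\[
\rho\,(\dv_\Sigma X-{*}d\eta)\ge g+gt^2-s\sqrt{(g')^2t^2+h^2}.
\]
On the other hand, \eqref{w1} implies
\[
s^2\big((g')^2t^2+h^2\big)\le h^2+\big((g')^2-h^2\big)t^2
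\le h^2+2ght^2\le(h+gt^2)^2 .
\]
Therefore $\rho\,(\dv_\Sigma X-{*}d\eta)\ge g-h=\cos\beta$.
\end{proof}

\begin{thm}\label{upper}
$\displaystyle\cI(f)+\cS(f)\le\frac{16}{15}\,\cL(f)^2$.
\end{thm}

\begin{proof}
For fixed $p$, multiply the inequality of Proposition \ref{pointwise} by
$f$ and integrate. By \eqref{firstvar} and \eqref{stokes},
\[
\int_\Sigma\frac{-\langle\nu(p),\theta_p\rangle}{\rho}\,f\,dA
\le\int\big(g(\beta)\,d\rho(\nu)-F(\beta)\,d\rho(\tau)\big)\,d\mu .
\]
Add to both sides $\int\sin\beta\;d\rho(\tau)\,d\mu$, which is the inner
integral of \eqref{Sdef}. The integrand on the right becomes
\begin{equation}\label{last}
g(\beta)\,d\rho(\nu)+\big(\sin\beta-F(\beta)\big)\,d\rho(\tau),
\end{equation}
which is at most $16/15$ by \eqref{bessel} and \eqref{w2}. It remains
only to integrate with respect to $d\mu(p)$.
\end{proof}

\begin{rem}
No other choice of weights would give the constant $1$ in this argument.
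Suppose that $g=\cos\beta+F'$ and $g^2+(\sin\beta-F)^2\le1$. Then
\[
1+(F\cos\beta)'=g\cos\beta+(\sin\beta-F)\sin\beta\le1 .
\]
Since $F\cos\beta$ vanishes at $\pm\pi/2$, this forces $F\equiv0$ and
$g=\cos\beta$, in violation of \eqref{w1}.
\end{rem}

\section{Isoperimetric Inequalities}\label{isosec}

We now allow $\Sigma$ to be immersed, and combine the lower and upper
bounds. The last assertion below is Simon's inequality, which we include
for use in Theorem \ref{dominant}.

\begin{cor}\label{iso}
Let $\Sigma$ be an orientable surface immersed in a Cartan--Hadamard
manifold, and let $\gamma=15\pi/4$. Then
\begin{equation}\label{sob}
\gamma\int_\Sigma f^2\,dA\le\cL(f)^2
\end{equation}
for every smooth $f\ge0$ with compact support in the interior of
$\Sigma$. If $\Sigma$ is compact, with piecewise smooth boundary, then
\begin{equation}\label{isoH}
\gamma A\le\Big(L+\int_\Sigma|\vec H|\,dA\Big)^2 .
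\end{equation}
Without orientability, the same statements hold with $\gamma=2\pi$.
\end{cor}

\begin{proof}
Replacing $M$ by $M\times{\bf R}^3$, we may assume $n\ge5$. By Whitney's
theorem, the immersion of a compact neighborhood of the support of $f$ is
then a $C^2$ limit of embeddings. Both sides of \eqref{sob} are
continuous under such limits, so we may assume that $\Sigma$ is embedded.
In the orientable case, \eqref{sob} now follows from Corollary
\ref{lower} and Theorem \ref{upper}. In general, \eqref{trace} and
\eqref{firstvar} give $\int_\Sigma f\rho_p^{-1}dA\le\cL(f)$ for each $p$.
Theorem \ref{density} then yields
$2\pi\int f^2\,dA\le\cI(f)\le\cL(f)^2$.

For \eqref{isoH}, apply \eqref{sob} to cutoff functions $0\le f_i\le1$
with $f_i\to1$ in the interior of $\Sigma$ and
$\int|\nabla f_i|\,dA\to L$.
\end{proof}

To reach the constant $4\pi$, we shall use Corollary \ref{iso} only on
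the part of $\Sigma$ which lies far from the center of its longest
boundary curve. That center is provided by the following classical
result.

\medskip
\noindent{\bf Reshetnyak's Theorem} (see \cite{R}). {\it Given a closed
rectifiable curve in a Cartan--Hadamard manifold $M$, there are a compact
convex set $D\subset{\bf R}^2$, possibly a segment, and a $1$-Lipschitz
map $D\to M$ which carries the boundary curve of $D$ onto the given
curve, preserving arc length.}

\begin{lem}\label{center}
If $\Gamma_1\subset M$ is a closed curve of length $2\pi$, there is a
point $o\in M$ such that $\rho_o\le\pi/2$ on $\Gamma_1$ and
$\int_{\Gamma_1}\rho_o\,ds\le2\pi$.
\end{lem}

\begin{proof}
Let $z(s)$ be the boundary curve of $D$, parameterized by arc length and
translated so that its mean is $0$. Then $0\in D$; let $o$ be its image.
Since $|z(s)|$ is at most the mean of $|z(s)-z(s')|$ over
$|s'-s|\le\pi$, we have $|z|\le\pi/2$. Wirtinger's inequality gives
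$\int|z|^2ds\le2\pi$, whence $\int|z|\,ds\le2\pi$. Both bounds pass to
$\Gamma_1$ because the map is $1$-Lipschitz.
\end{proof}

\begin{thm}\label{dominant}
Let $\Sigma$ be a compact minimal surface immersed in a Cartan--Hadamard
manifold, and let $\Gamma_1$ be a boundary curve of $\Sigma$, of length
$L_1$. Suppose that $L_1\ge\frac{49}{50}L$, or that $\Sigma$ is
orientable and $L_1\ge\frac{24}{25}L$. Then
\[
4\pi A\le L^2,
\]
and the inequality is strict if $\Sigma$ has more than one boundary
curve.
\end{thm}

\begin{proof}
Scale the metric so that $L_1=2\pi$, and write $\ell=L-L_1$. Let
$\rho=\rho_o$, with $o$ as in Lemma \ref{center}. By \eqref{comp},
$\dv_\Sigma(\rho\nab\rho)\ge2$. If $\ell=0$, this gives
$2A\le\int_{\Gamma_1}\rho\,ds\le2\pi$, as required.

Assume from now on that $\ell>0$. With $\gamma$ as in Corollary
\ref{iso}, the two cases of the hypothesis are
\begin{equation}\label{cases}
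\gamma=2\pi,\quad\ell\le\frac{2\pi}{49};\qquad\mbox{or}\qquad
\gamma=\frac{15\pi}4,\quad\ell\le\frac\pi{12}.
\end{equation}
In both cases $\gamma/\ell\ge45$. Put $R=1.85$ and
$a(r)=\Area(\Sigma\cap\{\rho>r\})$. The Lipschitz vector field
$\min(\rho,R)\nab\rho$ has divergence at least $2$ almost everywhere on
$\Sigma\cap\{\rho\le R\}$, and nonnegative divergence on the rest of
$\Sigma$. Hence
\begin{equation}\label{inner}
2A\le2\pi+R\,\ell+2a(R).
\end{equation}

We claim that $a(R)\le4\ell^2/\gamma$. Let $r>\pi/2$ be a regular value
of $\rho$ on both $\Sigma$ and $\partial\Sigma$. The surface
$\Sigma_r=\Sigma\cap\{\rho\ge r\}$ does not meet $\Gamma_1$. Its boundary
consists of a part of $\partial\Sigma$ of length at most $\ell$, together
with the level curve $\{\rho=r\}$, whose length we call $\sigma(r)$. The
divergence theorem and \eqref{trace} give
\begin{equation}\label{flux}
\int_{\{\rho=r\}}|\nabla\rho|\,ds+\int_{\Sigma_r}\frac{dA}{\rho}\le\ell .
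\end{equation}
Letting $r$ decrease to $\pi/2$ in the second term, we find
\begin{equation}\label{band}
a(\pi/2)-a(R)\le R\,\ell .
\end{equation}
From the first term of \eqref{flux}, the coarea formula and the
Cauchy--Schwarz inequality, we have $\sigma(r)^2\le-\ell\,a'(r)$ for
almost all $r>\pi/2$. Meanwhile, Corollary \ref{iso} applied to
$\Sigma_r$ gives $\sqrt{\gamma a(r)}\le\ell+\sigma(r)$.

Suppose that the claim is false. Then $\sqrt{\gamma a(r)}\ge2\ell$ for
$r\le R$. For almost all $r\in(\pi/2,R)$ we therefore have
$\sigma\ge\frac12\sqrt{\gamma a}$, and so
\[
-a'(r)\ge\frac{\gamma}{4\ell}\,a(r).
\]
Put $\delta=R-\pi/2=0.2792\ldots$ and
$\lambda=\gamma\delta/(4\ell)\ge45\delta/4>3.14$. Since $a$ is monotone,
we may integrate to obtain $a(\pi/2)\ge e^\lambda a(R)$. Now \eqref{band}
yields
\[
R\,\ell\ge\frac{4\ell^2}{\gamma}\,(e^\lambda-1)
=\delta\,\ell\;\frac{e^\lambda-1}{\lambda}>7\,\delta\,\ell .
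\]
But $7\delta>1.95>R$. This contradiction proves the claim.

Since $L^2/2\pi=2\pi+2\ell+\ell^2/2\pi$, inequality \eqref{inner} and the
claim give
\[
\frac{L^2}{2\pi}-2A\ge
\ell\Big[\frac3{20}-\Big(\frac8\gamma-\frac1{2\pi}\Big)\ell\Big].
\]
In the two cases \eqref{cases}, the quantity subtracted inside the
bracket is at most $1/7$ and $49/360$, respectively. Both numbers are
less than $3/20$.
\end{proof}

\section{Negative Ambient Curvature}\label{negsec}

In this section we assume $K_M\le-\kappa^2<0$, and describe the changes
which produce the additional term in the Isoperimetric Estimate. Write
\[
S(\rho)=\frac{\sinh\kappa\rho}{\kappa},\qquad
C(\rho)=\kappa\coth\kappa\rho ,
\]
so that $C'=-S^{-2}$ and $C^2=\kappa^2+S^{-2}$. The comparison
inequalities \eqref{comp} improve to
\begin{equation}\label{compneg}
\nab^2\rho_p\ge C(\rho_p)
\big(\langle\cdot,\cdot\rangle-d\rho_p\otimes d\rho_p\big),
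\qquad \|d\theta_p\|\le\frac1{S(\rho_p)}\le C(\rho_p).
\end{equation}

\begin{thm}\label{neg}
Let $\Sigma$ be an orientable surface immersed in a Cartan--Hadamard
manifold with $K_M\le-\kappa^2$. For every smooth $f\ge0$ with compact
support in the interior of $\Sigma$,
\[
4\pi\int_\Sigma f^2\,dA+\kappa^2\Big(\int_\Sigma f\,dA\Big)^2
\le\frac{16}{15}\,\cL(f)^2 .
\]
If $\Sigma$ is compact, then
$4\pi A+\kappa^2A^2\le\frac{16}{15}\big(L+\int_\Sigma|\vec H|\,dA\big)^2$.
\end{thm}

\begin{proof}
The manifold $M$ is totally geodesic in the warped product
${\bf R}\times M$ with metric $dv^2+\cosh^2(\kappa v)\,ds_M^2$. This
product is complete and simply connected. Each of its sectional
curvatures is a convex combination of $-\kappa^2$ and a number
$(K_M-\kappa^2\sinh^2\kappa v)/\cosh^2\kappa v\le-\kappa^2$. After three
such extensions $n\ge5$, and as in Corollary \ref{iso} we may assume that
$\Sigma$ is embedded.

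Let $\cI_\kappa(f)$ be the integral \eqref{Idef} with $1/\rho_p$ replaced
by $C(\rho_p)$. In the proof of Theorem \ref{density}, take
$X=C(\rho_x)\nab\rho_x$. This field has the same pole at $x$, and
\[
\dv_\Sigma X\ge C^2(1+t_x^2)-\frac{1-t_x^2}{S^2}
\ge\kappa^2+\frac{2t_x^2}{S^2}.
\]
Writing $T=\int\!\!\int t_x(y)^2S(\rho_x(y))^{-2}f(x)f(y)\,dA\,dA$, we
obtain
\[
2\pi\int_\Sigma f^2\,dA+\kappa^2\Big(\int_\Sigma f\,dA\Big)^2+2T
\le\cI_\kappa(f).
\]
By \eqref{compneg}, the Jacobian estimate \eqref{jac} holds with
$S(\rho_x)$ in place of $\rho_x$. The proof of Theorem \ref{secant}
therefore gives
\[
2\pi\int_\Sigma f^2\,dA\le\cS(f)+2T .
\]
Finally, the proof of Proposition \ref{pointwise} uses the curvature only
through \eqref{trace} and \eqref{dbeta}. Both hold with $C(\rho)$ in
place of $1/\rho$, so the same $X$ and $\eta$ as in that proposition
satisfy $\dv_\Sigma X-{*}d\eta\ge C(\rho)\cos\beta$. The integrand
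\eqref{last} is unchanged, and hence
\[
\cI_\kappa(f)+\cS(f)\le\frac{16}{15}\,\cL(f)^2 .
\]
Adding the last three displayed inequalities proves the first assertion.
The second follows by using cutoff functions, as before.
\end{proof}

\begin{cor}
A compact orientable minimal surface in a Cartan--Hadamard manifold with
$K_M\le-\kappa^2$ satisfies $4\pi A\le L^2$ whenever
$\kappa^2A\ge4\pi/15$.
\end{cor}

\begin{proof}
Under this hypothesis,
$\frac{16}{15}\cdot4\pi A\le4\pi A+\kappa^2A^2\le\frac{16}{15}L^2$.
\end{proof}

\end{document}
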